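# Gaussian contact points and a short proof of the uniform Harnack inequality for nonlocal operators of variable order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Harnack inequality and the Hölder estimate of Kim and Lee for fully nonlinear integro-differential operators of variable order. The constants are uniform as the order tends to 2. The method is to touch a supersolution from below by multiples of Gaussians. One identity at the contact point, together with Vitali's lemma, replaces the nonlocal ABP estimate, the construction of a barrier, and the Calderón–Zygmund decomposition.

## 1. Introduction

### The theorem

Fix $n\ge1$, $0<\lambda\le\Lambda$, $a\ge1$ and $\sigma_0\in(0,2)$. A constant is *universal* if it depends only on these five numbers. The letters $C,c$ denote positive universal constants that may change from line to line.

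Let $\varphi:(0,\infty)\to(0,\infty)$ be measurable, with

$$
a^{-1}\Big(\frac Rr\Big)^{\sigma_0}\le\frac{\varphi(R)}{\varphi(r)}\le a\Big(\frac Rr\Big)^{2}\quad(0<r\le R),\qquad \int_0^1\frac{r\,dr}{\varphi(r)}<\infty. \tag{1}
$$

Set

$$
\underline C(R)=\int_0^R\frac{r\,dr}{\varphi(r)},\qquad 
\overline C(R)=\int_R^\infty\frac{dr}{r\varphi(r)},\qquad 
k(y)=\frac{C_\varphi}{|y|^n\varphi(|y|)},
$$

where $C_\varphi$ is determined by $\int_{\mathbb R^n}(1-\cos y_1)k(y)\,dy=1$. Write $\delta=\delta(u,x,y)=u(x+y)+u(x-y)-2u(x)$. The extremal operators for the class of symmetric kernels between $\lambda k$ and $\Lambda k$ are

$$
\mathcal M^-u(x)=\int_{\mathbb R^n}(\lambda\delta^+-\Lambda\delta^-)\,k(y)\,dy,\qquad \mathcal M^+u=-\mathcal M^-(-u).
$$

As in [KL], viscosity sub- and supersolutions are bounded measurable functions on $\mathbb R^n$. Throughout, they are continuous in the open set where the inequality is imposed.

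**Theorem 1** (Kim–Lee [KL, Theorems 1.1 and 1.2]). *Let $C_0\ge0$, and suppose that*

$$
\mathcal M^-u\le C_0\quad\text{and}\quad\mathcal M^+u\ge-C_0\qquad\text{in }B_{2R}
$$

*in the viscosity sense. Put $F=C_0\,\big(\underline C(1)+\overline C(1)\big)R^2/\underline C(R)$. There are universal $C,\alpha>0$ such that:*

*(a) If $u\ge0$ in $\mathbb R^n$, then $\sup_{B_R}u\le C\big(\inf_{B_R}u+F\big)$.*

*(b) For $u$ of any sign, $R^\alpha[u]_{C^\alpha(B_R)}\le C\big(\|u\|_{L^\infty(\mathbb R^n)}+F\big)$.*

Kim and Lee assume the scaling inequalities with exponents $\sigma_0\le\underline\sigma\le\overline\sigma<2$. This implies (1), so Theorem 1 contains their statements, with the same dependence of the constants.

### Previous proofs

For kernels of fixed order $\sigma$, Harnack and Hölder estimates go back to Bass and Levin [BL], and Silvestre [Si] gave an analytic proof of the Hölder estimate. Very short arguments exist if the constants may blow up as $\sigma\to2$; see [KSS] and its references. The difficulty is uniformity, because the limiting statement is the Krylov–Safonov theorem [KS].

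Caffarelli and Silvestre [CS] proved the uniform estimates for fixed order. Their method was extended to regularly varying kernels in [KKL] and to the setting above in [KL]. The most general and streamlined treatment of this setting that I know is by Kitano [Ki]. He allows $x$-dependent kernels and weaker scaling conditions, including order critically close to 2.

These proofs share one architecture. They establish a nonlocal ABP estimate using a concave envelope, dyadic rings and a family of cubes. They construct a barrier from $|x|^{-p}$. They then combine the two into a point estimate and iterate it by a covering argument. Schwab and Silvestre [SS], working with parabolic equations of fixed order, use inf-convolutions instead of the envelope, but still need a separate barrier.

For differential operators, Mooney [Mo] gave a proof without localization, and [LMM+] presents an entropy approach to the ABP step. Those arguments are specific to local equations as written.

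### What is new

The contribution is the proof of the uniform weak Harnack inequality in Sections 3 and 4. It rests on two observations.

1. Where a multiple of a Gaussian touches $u$ from below, the single identity (6) gives three estimates. It locates the contact point, it bounds the tail of $u$, and it yields a ball on which $u$ is close to the Gaussian. In [CS, KL] these are three separate arguments.

2. A touching Gaussian also bounds $u$ from below, so the resulting measure estimate is *two-sided*. On a fixed fraction of a ball, $u$ is comparable to the height of the Gaussian. Varying the width until the height equals $t$ gives
$$
|\{u>t\}\cap B_1|\le C\,|\{t/K<u\le Kt\}\cap B_1|,
$$
and power decay follows at once.

| Step | In [KL] | Here |
|---|---|---|
| Constant $C_\varphi$ | Two-sided bounds (Lemma 2.4) | Scales out |
| Measure estimate | Nonlocal ABP theorem (§4.1, partly quoted from [CS]) | Lemma 3 |
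| Localization | Construction of a barrier (§§4.2–4.3) | One term of (6) |
| Power decay | Point estimate, then a covering iteration (§4.3, not written out) | Intermediate value theorem and Vitali's lemma |
| Tail bound | A further test function (§4.4) | Another term of (6) |

To my knowledge this argument is new, but its ingredients have precedents. Touching $u$ by Gaussians means touching $\log u$ by paraboloids, and sliding paraboloids is the method of Cabré [Ca] and Savin [Sa]. The Gaussian is Hopf's barrier, and the logarithm recalls Moser's proof. Choosing a good scale at each contact point is an idea of [CS]. The shrinking balls in Section 4 come from the ink-spots argument of [KS]; compare [IS]. The normalization in Section 2 is that of [Ki]. Sections 5 and 6 are the standard deductions, adapted from [CS] and written out in full. I do not treat the additional generality of [Ki].

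Beyond elementary integration theory, we use only **Vitali's lemma**: a family of balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family.

## 2. Normalizations

**The kernel.** Define the nonincreasing function

$$
h(r)=\int_{\mathbb R^n}\min(1,|y|^2/r^2)\,k(y)\,dy .
$$

Since $1-\cos y_1\le2\min(1,|y|^2)$, we have $1\le 2h(1)$. Polar coordinates then give

$$
\frac{C_0}{h(R)}\le 2C_0\frac{h(1)}{h(R)}\le 2C_0\frac{\underline C(1)+\overline C(1)}{R^{-2}\underline C(R)}.
$$

So it suffices to prove Theorem 1 with $F$ redefined as $F=C_0/h(R)$.

The nondecreasing function $\tilde\varphi(r)=\sup_{s\le r}\varphi(s)$ lies between $\varphi$ and $a\varphi$. Hence $\tilde k=C_\varphi|y|^{-n}/\tilde\varphi(|y|)$ satisfies $\tilde k\le k\le a\tilde k$. Replacing $(k,\Lambda,a)$ by $(\tilde k,a\Lambda,a^2)$ preserves the inequalities for $u$ and changes $h$ by a universal factor.

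From now on, therefore, a *kernel* is any positive, radial, radially nonincreasing $k$ with $h(1)<\infty$ and

$$
a^{-1}s^{-n-2}\,k(y)\le k(sy)\le a\,s^{-n-\sigma_0}\,k(y)\qquad(s\ge1). \tag{2}
$$

**Scaling.** Call $k$ *normalized* if $h(1)=1$. For any kernel $k$, the kernel $k_r(y)=r^nk(ry)/h(r)$ is normalized. If $\mathcal M^-u\le f$ for a constant $f$, then $u(p+r\,\cdot)$ satisfies the same inequality with kernel $k_r$ and right side $f/h(r)$. The same holds for $\mathcal M^+$.

A normalized kernel satisfies

$$
\int_{B_1}|y|^2k\ge c,\qquad k(y)\le C|y|^{-n-\sigma_0}\ \ (|y|\ge1),\qquad h(r)\ge\max(1,a^{-1}r^{-\sigma_0})\ \ (r\le1). \tag{3}
$$

Indeed, let $I=\int_{B_1}|y|^2k\le1$. By monotonicity, $k\le CI$ on $\partial B_1$. By (2), $k(y)\le CI|y|^{-n-\sigma_0}$ for $|y|\ge1$, and so $1=h(1)\le CI$. The last bound follows from the monotonicity of $h$ and from (2) applied to $h(r)=\int\min(1,|y|^2)\,r^nk(ry)\,dy$.

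**Viscosity inequalities.** By definition, $\mathcal M^-u\le f$ in $\Omega$ means the following. If a $C^2$ function $\psi$ touches $u$ strictly from below at $x\in\Omega$ in a neighbourhood $N$, then the function equal to $\psi$ in $N$ and to $u$ elsewhere satisfies the inequality at $x$. As in [CS, Lemma 3.3], this is equivalent to:

$$
\mathcal M^-u(x)\le f\ \text{ at each }x\in\Omega\text{ where a }C^2\text{ function touches }u\text{ locally from below}. \tag{4}
$$

To see this, note that $\delta^-(u,x,y)=O(\min(1,|y|^2))$ at such a point, so the integral is well defined. Testing with $\psi-|\cdot-x|^4$ on $B_\tau(x)$ gives

$$
\int_{|y|\ge\tau}(\lambda\delta^+-\Lambda\delta^-)\,k\le f+O\Big(\int_{B_\tau}|y|^2k\Big),
$$

and (4) follows as $\tau\to0$. The converse holds because the integrand is increasing in $\delta$.

**Truncation.** If $v\ge0$ in $\Omega$ and $x\in\Omega$, then $\delta(v^+,x,y)=\delta(v,x,y)+v^-(x+y)+v^-(x-y)$. Thus, at the respective touching points in $\Omega$,

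$$
\mathcal M^-v^+(x)\le\mathcal M^-v(x)+2\Lambda\int v^-(y)\,k(y-x)\,dy,\qquad \mathcal M^+v^+(x)\ge\mathcal M^+v(x). \tag{5}
$$

## 3. Touching by Gaussians

In this section $k$ is normalized.

**Lemma 2.** *Let $G(y)=m\,e^{-|y-z|^2}$. Suppose that $G\le u$ in $\mathbb R^n$, that $G(x)=u(x)\ge1$, and that $\mathcal M^-u(x)\le1$. Then:*

*(i) $|x-z|\le C$;*

*(ii) $\int_{\mathbb R^n}(u-G)(x+y)\,k(y)\,dy\le Cu(x)$;*

*(iii) $\int_{B_\rho(x)}\log(u/G)\le C\rho^{n+2}$ for some $\rho\in(0,1]$.*

*Proof.* Put $\xi=x-z$. Since $G(x\pm y)=u(x)e^{-|y|^2\mp2\xi\cdot y}$, we have

$$
\frac{\delta(u,x,y)}{u(x)}
=\underbrace{\frac{(u-G)(x+y)+(u-G)(x-y)}{u(x)}}_{P}
+\underbrace{2e^{-|y|^2}\big(\cosh(2\xi\cdot y)-1\big)}_{Q}
-\underbrace{2\big(1-e^{-|y|^2}\big)}_{N}. \tag{6}
$$

All of $P,Q,N$ are nonnegative, so

$$
\lambda\delta^+-\Lambda\delta^-=\min(\lambda\delta,\Lambda\delta)\ge u(x)\big(\lambda(P+Q)-\Lambda N\big).
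$$

Also $N\le2\min(1,|y|^2)$, so $\int Nk\le2$. Integrating against $k$ gives

$$
\lambda\int(P+Q)\,k\le1+2\Lambda .
$$

The bound on $\int Pk$ is (ii). On $B_1$ we have $Q\ge(\xi\cdot y)^2$, because $\cosh t-1\ge t^2/2$. By radial symmetry and (3),

$$
\int Qk\ge\frac{|\xi|^2}{n}\int_{B_1}|y|^2k\ge c|\xi|^2 .
$$

This proves (i).

Let $g=\log(u/G)$, so that $0\le g\le(u-G)/G$. By (i), $G\ge c\,u(x)$ on $B_1(x)$. Hence (ii) and (3) give a universal $C'$ with

$$
\int_{B_1}\big(g(x+y)-C'|y|^2\big)\,k(y)\,dy\le0 .
$$

Now write $k=\int_0^\infty\mathbf 1_{\{k>t\}}\,dt$. Up to null sets, each nonempty $\{k>t\}\cap B_1$ is a ball $B_\rho$ with $\rho\le1$. So $\int_{B_\rho}(g(x+y)-C'|y|^2)\,dy\le0$ for at least one $\rho\in(0,1]$. This is (iii). ∎

The radius $\rho$ may be very small. We recover a set of definite measure by moving the centre $z$.

**Lemma 3.** *There are universal $A,K>1$ with the following property. Suppose that for every $z\in B_1$ there are a Gaussian $G_z=m_ze^{-|\cdot-z|^2}$ and a point $x_z$ satisfying the hypotheses of Lemma 2. Then every $x_z$ lies in $B_A$, and the set*

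$$
E=\{y\in B_A:\ m_0/K<u(y)\le Km_0\}
$$

*has measure at least $c$.*

*Proof.* Let $g_z=\log(u/G_z)\ge0$, let $\rho_z$ be the radius in Lemma 2(iii), and put $D_z=B_{\rho_z/10}(x_z)$. By Lemma 2(i), we can fix $A$ so that $B_1(x_z)\subset B_A$ for all $z\in B_1$.

*Step 1: at least half of each $D_z$ lies in $E$.* On $B_A$ we have $u\ge G_0>e^{-A^2}m_0$. For the upper bound, $G_z(x_0)\le u(x_0)=G_0(x_0)\le m_0$ gives $m_z\le e^{(A+1)^2}m_0$. By Lemma 2(iii) and Chebyshev's inequality, $g_z\le C$ on at least half of $D_z$. There $u\le e^Cm_z\le Cm_0$. We fix $K$ large enough for both bounds.

*Step 2: if $x_w\in5D_z$, then $|w-z|\le C\rho_z$.* The function $g_z-g_w$ is affine with gradient $2(w-z)$. It is nonnegative at $x_w$, because $g_w(x_w)=0$. Since $g_z,g_w\ge0$, it follows that

$$
g_z(y)\ge2\big((w-z)\cdot(y-x_w)\big)^+\qquad\text{for all }y.
$$

Integrate over $B_{\rho_z/2}(x_w)\subset B_{\rho_z}(x_z)$. Lemma 2(iii) gives $c\,|w-z|\,\rho_z^{n+1}\le C\rho_z^{n+2}$, as claimed.

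*Step 3.* By Vitali's lemma, there are disjoint balls $D_{z_i}$ such that every $x_w$ lies in some $5D_{z_i}$. By Step 2, the balls $B_{C\rho_{z_i}}(z_i)$ cover $B_1$. By Step 1,

$$
|B_1|\le C\sum_i|D_{z_i}|\le2C|E|. \qquad\blacksquare
$$

## 4. The weak Harnack inequality

**Proposition 4.** *There are universal $C_1,\varepsilon>0$ such that the following holds for every kernel. If $u\ge0$ in $\mathbb R^n$ and $\mathcal M^-u\le f$ in $B_{3r}(p)$ for a constant $f\ge0$, then*

$$
|\{u>t\}\cap B_r(p)|\le C_1|B_r|\Big(\frac{u(p)+f/h(r)}{t}\Big)^{\varepsilon}\qquad(t>0).
$$

*Proof.* Replace $u$ by $1+u(p+r\,\cdot)/D$, where $D>u(p)+f/h(r)$ is arbitrary. We may then assume that

$$
k\text{ is normalized},\qquad u\ge1\text{ in }\mathbb R^n,\qquad u(0)\le2,\qquad \mathcal M^-u\le1\text{ in }B_3. \tag{7}
$$

It suffices to show that $\mu(t):=|\{u>t\}\cap B_1|\le Ct^{-\varepsilon}$.

For $z\in B_1$ and $0<r\le1$, the tallest Gaussian below $u$ with centre $z$ and width $r$ has height

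$$
m(z,r)=\inf_{y\in\mathbb R^n}u(y)\,e^{|y-z|^2/r^2}.
$$

The expression is at most $2e^{1/r^2}<e^{2/r^2}$ at $y=0$, and it exceeds $e^{2/r^2}$ when $|y|\ge5/2$. So the infimum is a minimum over the compact set $\overline B_{5/2}$. In particular $m$ is continuous, and the Gaussian touches $u$ at a point of $B_3$, where (4) applies.

For a ball $B=B_{Ar}(z)\subset B_1$, write $m(B)=m(z,r)$. Since $B_r(z)\subset B_1$ and $h(r)\ge1$, Lemma 3 applies to $u(z+r\,\cdot)$ with kernel $k_r$. It gives

$$
m(B)\ge\inf_Bu,\qquad \big|B\cap\{m(B)/K<u\le Km(B)\}\big|\ge c|B|. \tag{8}
$$

The first inequality holds because the contact point lies in $B$.

Fix $t\ge2$ and $x\in B_1$ with $u(x)>t$. The balls

$$
B^s=B_s\big((1-s)x\big),\qquad 0<s\le1,
$$

contain $x$ and lie in $B_1$. For small $s$ we have $m(B^s)\ge\inf_{B^s}u>t$. For $s=1$ we have $m(B^1)\le u(0)\le t$. Hence $m(B^s)=t$ for some $s$.

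Thus $\{u>t\}\cap B_1$ is covered by balls $B\subset B_1$ with $m(B)=t$. Vitali's lemma and (8) give

$$
\mu(t)\le C\,|\{t/K<u\le Kt\}\cap B_1|=C\big(\mu(t/K)-\mu(Kt)\big).
$$

Since $\mu(Kt)\le\mu(t)$, we obtain $\mu(Kt)\le\gamma\,\mu(t/K)$ with $\gamma=C/(C+1)<1$. Therefore $\mu(2K^{2j})\le\gamma^j|B_1|$ for all $j\ge0$. This is the claim, with $\varepsilon$ defined by $K^{-2\varepsilon}=\gamma$. ∎

## 5. Proof of Theorem 1(a)

We first show that

$$
\text{if (7) holds and }\mathcal M^+u\ge-1\text{ in }B_3,\text{ then }u\le C\text{ in }B_{1/2}. \tag{9}
$$

**The tail.** The touching Gaussian with centre $0$ and width $1$ has height $m(0,1)\le2$. Its contact point $\bar x$ satisfies $u(\bar x)e^{|\bar x|^2}\le2$, so $\bar x\in B_1$. Lemma 2(ii) gives $\int(u(y)-2)^+k(y-\bar x)\,dy\le C$.

If $x\in B_1$, $r\le1$ and $|y-x|\ge r$, then $|y-\bar x|\le(3/r)|y-x|$. By monotonicity and (2), $k(y-x)\le Cr^{-n-2}k(y-\bar x)$. Hence

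$$
\int_{|y-x|\ge r}(u(y)-2)^+\,k(y-x)\,dy\le Cr^{-n-2}\qquad(x\in B_1,\ 0<r\le1). \tag{10}
$$

**The maximum.** Let $\beta=\max(n+2,n/\varepsilon)$. Fix $\eta>0$ with $C_1(4\eta)^\varepsilon\le\frac12$, and define $\theta\in(0,1)$ by $(1-\theta)^{-\beta}=1+\eta$. Let $p\in B_1$ maximize $(1-|x|)^\beta u(x)$ over $\overline B_1$, and put

$$
M=u(p),\qquad r=\theta(1-|p|)/4 .
$$

It suffices to prove $M\le Cr^{-\beta}$. This bounds the maximum by a universal constant and so gives (9). We may assume $M\ge2$.

On $B_{4r}(p)$ we have $1-|x|\ge(1-\theta)(1-|p|)$, so $u\le(1+\eta)M$ there. Thus $v=(1+\eta)M-u$ is nonnegative in $B_{4r}(p)$ and satisfies $\mathcal M^-v\le1$ there. Also $v^-\le(u-2)^+$. By (5) and (10),

$$
\mathcal M^-v^+\le C_2r^{-n-2}\quad\text{in }B_{3r}(p),
$$

with $C_2$ universal.

If $\eta M\le C_2r^{-n-2}$, we are done. Otherwise apply Proposition 4 to $v^+$. Since $v(p)=\eta M$ and $h(r)\ge1$, it gives

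$$
|\{v>M/2\}\cap B_r(p)|\le C_1(4\eta)^\varepsilon|B_r|\le\tfrac12|B_r| .
$$

On the rest of $B_r(p)$ we have $u>M/2$. Proposition 4, now applied to $u$, yields

$$
\tfrac12|B_r|\le|\{u>M/2\}\cap B_1|\le CM^{-\varepsilon}.
$$

So $M\le Cr^{-n/\varepsilon}\le Cr^{-\beta}$, and (9) is proved.

**Conclusion.** Let $u$ be as in Theorem 1(a), and let $x\in B_R$. Take any $D>u(x)+F$. Since $C_0/h(R/3)\le F$, statement (9) applies to $1+u(x+\frac R3\,\cdot)/D$. Hence

$$
u(y)+F\le C\big(u(x)+F\big)\qquad\text{whenever }|y-x|<R/6 .
$$

Any two points of $B_R$ are joined by twelve such steps along a segment. This proves (a). ∎

## 6. Proof of Theorem 1(b)

Rescale to $R=1$, divide $u$ by $\|u\|_\infty+F$ (which we may assume is positive), and translate any given point of $B_1$ to the origin. Then $k$ is normalized, $|u|\le1$, and both inequalities hold in $B_1$ with $C_0=1$. It suffices to prove that $\omega(r):=\operatorname{osc}_{B_r}u\le Cr^\alpha$ for all $r>0$.

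Let $L\ge4$ and $0<\alpha\le\sigma_0/2$ be chosen below. For $\tau>0$ put

$$
S=\sup_{r\ge\tau}r^{-\alpha}\omega(r)<\infty .
$$

The constants $C$ below do not depend on $L$, $\alpha$ or $\tau$.

Suppose $\tau\le r\le1/L$, and let $v$ be either $u-\inf_{B_{Lr}}u$ or $\sup_{B_{Lr}}u-u$. Then $v\ge0$ in $B_{Lr}$. For $|y|\ge Lr$ and $x\in B_{2r}$,

$$
v^-(y)\le\omega(2|y|)\le S(2|y|)^\alpha,\qquad \frac{k(y-x)}{h(r)}\le Cr^{\sigma_0}|y|^{-n-\sigma_0}.
$$

The second bound follows from (3) for $k_r$, since $|y-x|\ge|y|/2\ge r$. By (5), $v^+$ satisfies the hypotheses of part (a) in $B_{2r}$, with a right side $f$ such that

$$
\frac f{h(r)}\le ar^{\sigma_0}+CSr^{\sigma_0}\int_{|y|\ge Lr}|y|^{\alpha-n-\sigma_0}\,dy\le Cr^\alpha\big(1+SL^{-\sigma_0/2}\big)=:T .
$$

So $\sup_{B_r}v\le H(\inf_{B_r}v+T)$ with a universal $H>1$. Adding this inequality for the two choices of $v$ gives

$$
\omega(Lr)+\omega(r)\le H\big(\omega(Lr)-\omega(r)+2T\big).
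$$

With $\kappa=\frac{H-1}{H+1}<1$, it follows that $\omega(r)\le\kappa\,\omega(Lr)+2T$. Therefore

$$
r^{-\alpha}\omega(r)\le\big(\kappa L^\alpha+CL^{-\sigma_0/2}\big)S+C .
$$

Choose $L$ large and then $\alpha$ small, both universal, so that the coefficient of $S$ is at most $\frac{1+\kappa}2$. For $r\ge1/L$ we trivially have $r^{-\alpha}\omega(r)\le2L$. Taking the supremum over $r\ge\tau$ gives

$$
S\le\tfrac{1+\kappa}2\,S+C+2L .
$$

So $S$ is bounded by a universal constant. Letting $\tau\to0$ proves (b). ∎
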